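\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\numberwithin{equation}{section}

\begin{document}

\title{Mirror symmetry for open $r$-spin invariants by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Kelly and Tessler proved that a generating function of open $r$-spin invariants is the universal unfolding of $x^r$ written in flat coordinates, with primitive form $dx$. We give a short elementary proof. The generating function is a Faber polynomial, so an explicit substitution turns it into $x^r$ plus negative powers of $x$. After this substitution, the theorem follows by integration by parts.
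\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge 2$. The open $r$-spin theory of Buryak, Clader and Tessler \cite{BCT22,BCT24} assigns a number
\[
\left\langle \prod_{i=1}^l \tau_0^{a_i}\,\sigma^{k+1}\right\rangle^{\frac1r,o}
\]
to the moduli space of $r$-spin disks having $l$ internal markings, of twists $a_1,\dots,a_l$, and $k+1$ boundary markings. These numbers are the primary open $A$-model invariants of the Landau--Ginzburg model $(\C,x^r,\mu_r)$.

The mirror $B$-model is the Saito--Givental theory of $(\C,x^r)$. It is governed by the oscillatory integrals $\int_{\Xi_d}e^{W/\hbar}dx$, where $W$ is an unfolding of $x^r$ and the cycles $\Xi_0,\dots,\Xi_{r-2}$ are dual to the forms $dx,\dots,x^{r-2}dx$. The flat coordinates are the coefficients of $\hbar^{-1}$ in these integrals. Gross, Kelly and Tessler showed that the open invariants express $W$ in terms of these coordinates. Their result is the one-dimensional case of an open mirror symmetry developed further in \cite{GKT22b} and surveyed in \cite{GKT26}.

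To state it, let $\mathscr A_l$ be the set of multisets $A=\{a_1,\dots,a_l\}$ with entries in $\{0,\dots,r-2\}$, and let $\Aut(A)\subset S_l$ be the stabilizer of $(a_1,\dots,a_l)$. Write $\bt=(t_0,\dots,t_{r-2})$ and $t_A=\prod_i t_{a_i}$, and let $\mathcal I_2$ be the square of the ideal $(t_0,\dots,t_{r-2})$.

\begin{thm}[{\cite[Theorems 1.1 and 4.5]{GKT22a}}]\label{thm:main}
The potential
\begin{equation}\label{eq:potential}
W_\bt(x)=\sum_{k,l\ge0}\ \sum_{A\in\mathscr A_l}(-1)^{l-1}
\frac{\left\langle \prod_{i=1}^l \tau_0^{a_i}\,\sigma^{k+1}\right\rangle^{\frac1r,o}}{k!\,|\Aut(A)|}\,t_A\,x^k
\end{equation}
is a polynomial, congruent to $x^r+\sum_{d=0}^{r-2}t_dx^d$ modulo $\mathcal I_2$, and
\begin{equation}\label{eq:goal}
\int_{\Xi_d}e^{W_\bt/\hbar}\,dx=\delta_{0d}+t_d\hbar^{-1}+O(\hbar^{-2}),\qquad 0\le d\le r-2.
\end{equation}
That is, $dx$ is a primitive form and $t_0,\dots,t_{r-2}$ are flat coordinates on the Saito--Givental Frobenius manifold of $x^r$.
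\end{thm}

Our proof uses the substitution $x\mapsto x-u(x)$, where
\begin{equation}\label{eq:u}
u(x)=\frac{t_0+t_1x+\dots+t_{r-2}x^{r-2}}{r\,x^{r-1}}.
\end{equation}
It turns $W_\bt$ into $x^r$ plus negative powers of $x$, and these powers affect the integral only at order $\hbar^{-2}$. What is left is the Jacobian $1-u'$, whose two terms give the two terms of \eqref{eq:goal}. As in \cite{GKT22a}, we take the numerical values of the open invariants from \cite{BCT24}. No other result is quoted in the proof.

We know of two earlier approaches. The proof in \cite{GKT22a} writes each Taylor coefficient of the $\hbar^{-1}$ term as a signed sum over set partitions, weighted by ratios of Gamma functions. It then regards this sum as a polynomial in the twists and proves its vanishing by induction on the number of markings. No such sums arise here. The second approach is due to Buryak \cite{Bur20}, who expressed the unfolding in flat coordinates through closed extended $r$-spin invariants; these are converted to open invariants by \cite[Theorem 1.3]{BCT24} (see also \cite[\S4]{BB21}). His arguments draw on \cite{BCT19}, either for the relation with the Gelfand--Dickey hierarchy or for the topological recursion relations. They treat flatness through the residue metric and take the primitivity of $dx$ from Saito's theory. Our argument needs none of these inputs, and one computation gives both the primitive form and the flat coordinates. For the inverse problem, of writing the flat coordinates in terms of the coefficients of $W$, see \cite{Nou84,BGK15}.

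The ingredients of the proof are classical. It is well known that flat coordinates for the residue metric appear as the first coefficients in the expansion of $x$ in powers of $W^{1/r}$; see \cite{DVV91,Dub96} and \cite[\S2.2]{Bur20}. The Laurent polynomial $x-u(x)$ is a truncation of that expansion. Proposition~\ref{prop:log} says that $W_\bt$ is its $r$th Faber polynomial \cite{Fab03}, and Lemma~\ref{lem:faber} is the basic property of Faber polynomials, with its usual proof. Teo \cite[\S\S2.2 and 3]{Teo03} reviews these polynomials and their role in dispersionless hierarchies, and Basalaev \cite{Bas22} relates the open potential to such a hierarchy. We claim no novelty for these facts. Our contribution is the resulting direct proof of Theorem~\ref{thm:main}, in which the substitution is made inside the oscillatory integral.

Section 2 constructs the cycles $\Xi_d$ so that they avoid the pole of $u$. Section 3 recalls the definition of flat coordinates and gives a criterion for flatness. Section 4 checks this criterion for $W_\bt$.

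\section{The $B$-model cycles for $x^r$}

Fix $\hbar\in\C^*$, put $\zeta=e^{2\pi\sqrt{-1}/r}$, and choose a ray $\Psi$ from the origin on which $x^r/\hbar$ is real and negative. Let $\gamma$ be the path that comes in from infinity along $\Psi$, follows the unit circle counterclockwise through the angle $2\pi/r$, and leaves along $\zeta\Psi$. For $k\in\Z$ set $c_k=\int_\gamma x^ke^{x^r/\hbar}dx$. If $0\le d\le r-2$, then
\[
c_d=(\zeta^{d+1}-1)\int_\Psi x^de^{x^r/\hbar}dx\neq0,
\]
because the integrand has constant argument on $\Psi$. With $\gamma_j=\zeta^j\gamma$ the rotated paths, we define
\[
\Xi_d=\frac1{r\,c_d}\sum_{j=0}^{r-1}\zeta^{-j(d+1)}\,[\gamma_j],
\qquad
L_d(f)=\int_{\Xi_d}f\,e^{x^r/\hbar}\,dx\quad\text{for } f\in\C[x^{\pm1}].
\]
The integral of $x^ke^{x^r/\hbar}dx$ over $\gamma_j$ is $\zeta^{j(k+1)}c_k$. Summing over $j$ gives
\begin{equation}\label{eq:dual}
L_d(x^d)=1,\qquad L_d(x^k)=0\quad\text{for all integers }k\not\equiv d \pmod r.
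\end{equation}
In particular, the $\Xi_d$ represent the basis of the $(r-1)$-dimensional space $H_1(\C,\operatorname{Re}(x^r/\hbar)\ll0;\C)$ dual to $dx,\dots,x^{r-2}dx$. This is the basis used in \cite{GKT22a}. From now on a prime denotes $\partial/\partial x$.

\begin{lem}\label{lem:parts}
Let $0\le d\le r-2$.
\begin{enumerate}
\item[(a)] For every $f\in\C[x^{\pm1}]$ we have $L_d(f')=-\hbar^{-1}L_d(rx^{r-1}f)$.
\item[(b)] As a function of $\hbar$, the integral $L_d(x^k)$ lies in $\C[\hbar]$ if $k\ge0$, and in $\hbar^{-1}\C[\hbar^{-1}]$ if $k<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is integration by parts, as $fe^{x^r/\hbar}$ tends to zero at both ends of each $\gamma_j$. For (b), by \eqref{eq:dual} we may assume $k=d+nr$ with $n\in\Z$. Then $k+1\ne0$, and (a) gives $L_d(x^{k+r})=-\frac{k+1}{r}\hbar\,L_d(x^k)$. Since $L_d(x^d)=1$, it follows that $L_d(x^{d+nr})$ is a constant times $\hbar^n$. Finally, $k<0$ exactly when $n<0$.
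\end{proof}

\section{Flat coordinates for $x^r$}

Let $W=x^r+\sum_{d=0}^{r-2}y_dx^d$ be the universal unfolding of $x^r$. Its oscillatory integrals are formal power series in the parameters, computed term by term:
\[
\int_{\Xi_d}e^{W/\hbar}\,dx=L_d\bigl(e^{(W-x^r)/\hbar}\bigr)=\sum_{j\in\Z}\varphi_{d,j}\,\hbar^{-j},
\qquad \varphi_{d,j}\in\C[[y_0,\dots,y_{r-2}]].
\]
We write $O(\hbar^{-2})$ for a series involving only the powers $\hbar^{-j}$ with $j\ge2$. We use Saito's notion of primitive form \cite{Sai83} in the formulation of \cite[Definition 3.1]{GKT22a}; see also \cite[\S2.2.2]{HLSW15}.

\begin{definition}\label{def:flat}
The form $dx$ is \emph{primitive} if, for all $d$, we have $\varphi_{d,0}=\delta_{0d}$ and $\varphi_{d,j}=0$ whenever $j<0$. The functions $\varphi_{0,1},\dots,\varphi_{r-2,1}$ are then the \emph{flat coordinates}.
\end{definition}

\begin{prop}\label{prop:criterion}
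Let $W=x^r+\sum_{d=0}^{r-2}y_d(\bt)x^d$, where $y_d\in\C[\bt]$ and $y_d\equiv t_d \bmod \mathcal I_2$. With $u$ as in \eqref{eq:u}, suppose that
\[
N:=W(x-u(x))-x^r
\]
contains only negative powers of $x$. Then
\[
\int_{\Xi_d}e^{W/\hbar}\,dx=\delta_{0d}+t_d\hbar^{-1}+O(\hbar^{-2}),\qquad 0\le d\le r-2.
\]
\end{prop}

\begin{proof}
We first justify the change of variable. For $g=e^{W/\hbar}$, Taylor's formula gives
\[
(1-u')\,g(x-u)-g(x)=\Biggl(\sum_{j\ge1}\frac{(-u)^j}{j!}\,g^{(j-1)}(x)\Biggr)'.
\]
As $u^j$ is homogeneous of degree $j$ in $\bt$, the coefficient of any monomial in $\bt$ in the sum is a Laurent polynomial in $x$ and $\hbar$ times $e^{x^r/\hbar}$. So the right-hand side integrates to zero over $\Xi_d$. Since $g(x-u)=e^{N/\hbar}e^{x^r/\hbar}$, with $N$ vanishing at $\bt=0$, we obtain
\[
\int_{\Xi_d}e^{W/\hbar}\,dx=L_d\bigl((1-u')e^{N/\hbar}\bigr)
=L_d(1)-L_d(u')+L_d\bigl((1-u')(e^{N/\hbar}-1)\bigr).
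\]
By \eqref{eq:dual} and Lemma~\ref{lem:parts}(a), the first two terms are
\[
L_d(1)=\delta_{0d},\qquad
-L_d(u')=\hbar^{-1}L_d\bigl(t_0+t_1x+\dots+t_{r-2}x^{r-2}\bigr)=t_d\hbar^{-1}.
\]
In every monomial of $(1-u')(e^{N/\hbar}-1)$, the exponents of both $x$ and $\hbar$ are negative. Hence the third term is $O(\hbar^{-2})$ by Lemma~\ref{lem:parts}(b).
\end{proof}

The following example and remark are not needed for the proof of Theorem~\ref{thm:main}.

\begin{ex}
For $r=4$ we have $u=\frac14(t_2x^{-1}+t_1x^{-2}+t_0x^{-3})$, and
\[
W(x-u)=x^4+(y_2-t_2)x^2+(y_1-t_1)x+\bigl(y_0-t_0+\tfrac38t_2^2-\tfrac12y_2t_2\bigr)+O(x^{-1}).
\]
The criterion therefore holds for $W=x^4+t_2x^2+t_1x+t_0+\frac18t_2^2$, in agreement with \cite[Example 3.3]{GKT22a}.
\end{ex}

\begin{rmk}
The hypothesis of Proposition~\ref{prop:criterion} also shows directly that the residue metric of the Frobenius manifold is constant in the coordinates $\bt$, by a standard computation (compare \cite{Dub96}). Put $p=x-u$ and $\partial_a=\partial/\partial t_a$. Differentiating $W(p)=x^r+N$ with respect to $x$ and $t_a$ gives
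\[
W'(p)\,p'=rx^{r-1}+O(x^{-2}),\qquad (\partial_aW)(p)\,p'=x^a+O(x^{-1}).
\]
So $p$ pulls the form $\partial_aW\,\partial_bW\,dx/W'$ back to $\bigl(\frac1rx^{a+b+1-r}+O(x^{-2})\bigr)dx$. This pullback preserves the residue at infinity. The metric, which is the sum of the finite residues of the form, thus equals $\frac1r\delta_{a+b,r-2}$.
\end{rmk}

\section{Open mirror symmetry for $x^r$}

The open invariants have the following values.

\begin{thm}[{\cite[Theorem 1.2]{BCT24}}]\label{thm:BCT}
Let $k,l\ge0$ and $0\le a_1,\dots,a_l\le r-1$. Then
\[
\left\langle \prod_{i=1}^l \tau_0^{a_i}\,\sigma^{k+1}\right\rangle^{\frac1r,o}=\frac{(k+l-1)!}{(-r)^{l-1}}
\qquad\text{if}\quad k+\sum_{i=1}^l(r-a_i)=r,
\]
and the invariant is zero otherwise.
\end{thm}

The condition here is a rearrangement of the dimension constraint $\frac1r\bigl((r-2)k+2\sum_ia_i\bigr)=2l+k-2$. Thus \eqref{eq:potential} reads
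\begin{equation}\label{eq:explicit}
W_\bt(x)=\sum_{\substack{k,l\ge0,\ A\in\mathscr A_l\\ k+\sum_i(r-a_i)=r}}
\frac{(k+l-1)!}{k!\,r^{l-1}\,|\Aut(A)|}\,t_A\,x^k.
\end{equation}
Let $s$ be a formal variable, let $[s^r]$ denote the coefficient of $s^r$, and consider the polynomial
\[
U(s)=u(s^{-1})=\frac1r\sum_{a=0}^{r-2}t_a\,s^{r-1-a}.
\]

\begin{prop}\label{prop:log}
We have $W_\bt(x)=-r\,[s^r]\log\bigl(1-sx-sU(s)\bigr)$.
\end{prop}

\begin{proof}
By the logarithmic series and the binomial theorem,
\[
-\log(1-sx-sU)=\sum_{(k,l)\ne(0,0)}\frac{(k+l-1)!}{k!}\,(sx)^k\,\frac{(sU)^l}{l!}.
\]
A multiset $A\in\mathscr A_l$ has $l!/|\Aut(A)|$ orderings, so
\[
\frac{(sU)^l}{l!}=\sum_{A\in\mathscr A_l}\frac{t_A\,s^{\sum_i(r-a_i)}}{r^l\,|\Aut(A)|}.
\]
Taking $r$ times the coefficient of $s^r$ gives \eqref{eq:explicit}.
\end{proof}

\begin{lem}\label{lem:faber}
The Laurent polynomial $W_\bt(x-u(x))-x^r$ contains only negative powers of $x$.
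\end{lem}

\begin{proof}
Since $U$ is a polynomial, $U(x^{-1})-U(s)=(x^{-1}-s)D$ for some $D\in\C[\bt,s,x^{-1}]$. When $x$ is replaced by $x-u(x)=x-U(x^{-1})$, the argument of the logarithm in Proposition~\ref{prop:log} becomes
\[
1-sx+s(x^{-1}-s)D=(1-sx)(1+sx^{-1}D).
\]
Taking logarithms in $\C[\bt,x^{\pm1}][[s]]$, we find
\[
W_\bt(x-u(x))=-r\,[s^r]\log(1-sx)-r\,[s^r]\log(1+sx^{-1}D).
\]
The first term is $x^r$, and the second lies in $x^{-1}\C[\bt,x^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $r-a_i$ is at least $2$, so the sum \eqref{eq:explicit} is finite, and its terms with $l\ge1$ have $k\le r-2$. The term with $l=0$ is $x^r$, and the terms with $l=1$ are $t_dx^d$ for $0\le d\le r-2$. Hence
\[
W_\bt=x^r+\sum_{d=0}^{r-2}y_d(\bt)\,x^d,\qquad y_d\in\C[\bt],\quad y_d\equiv t_d \bmod \mathcal I_2.
\]
In particular, $\bt$ is a coordinate system at the origin of the base of the universal unfolding. By Lemma~\ref{lem:faber}, Proposition~\ref{prop:criterion} applies to $W_\bt$ and gives \eqref{eq:goal}. By Definition~\ref{def:flat}, this says that $dx$ is primitive and that $t_0,\dots,t_{r-2}$ are the flat coordinates.
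\end{proof}

\end{document}
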